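\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\def\E{\mathbb E}\def\PP{\mathbb P}\def\R{\mathbb R}\def\BB{\mathbb B}\def\HH{\mathbb H}
\def\1{\mathbf 1}\def\eps{\varepsilon}\def\tr{\operatorname{tr}}
\def\cG{\mathcal G}\def\cT{\mathcal T}\def\cL{\mathcal L}\def\cV{\mathcal V}
\def\pf{\noindent{\bf Proof.} }\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{Stochastic maximum principle for sub-diffusions\\ with state- and control-dependent trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a stochastic maximum principle for systems driven by a sub-diffusion $B_{L_t}$, where $L$ is the inverse of an increasing process whose drift and L\'evy measure may depend on the state and on the control. The control domain need not be convex, and the diffusion coefficient may be controlled and degenerate. The known principles, due to Zhang and Chen, concern a fixed subordinator independent of $B$. Our theorem covers every subordinator that is not compound Poisson, together with its controlled modulations. It also covers sub-diffusions of variable order $\alpha(t,x,u)$, with or without drift, for which different controls can have mutually singular laws. The Hamiltonian acquires a nonlocal term, which is computed from a single linear backward equation along the optimal trajectory. In the variable order case we obtain in addition a transversality identity. As an application, we determine exactly when a constant order minimizes the mean square displacement.

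\medskip
\noindent{\bf Keywords}: Sub-diffusion, stochastic maximum principle, controlled time change, variable order, BSDE

\medskip
\noindent{\bf AMS 2020 Subject Classification:} Primary 93E20, 60H10; Secondary 49K45, 60K50
\end{abstract}

\section{Introduction}

The subject of this paper is the optimal control of a particle that is repeatedly caught in traps, when the duration of the traps responds to its position and to the control. The standard model for trapped motion is the sub-diffusion $B_{L_t}$. Here $B$ is a Brownian motion in $\R^d$, and $L_t=\inf\{r:S_r>t\}$ is the inverse of a subordinator $S$ with drift $\kappa$ and L\'evy measure $\nu$. Each jump of $S$ is a trap, that is, a period during which the noise is switched off. We consider the equation in $\R^n$
\begin{equation}\label{e:1.1}
dx(t)=b_1(t,x(t),u(t))\,dt+b_2(t,x(t),u(t))\,dL_t+\sigma(t,x(t),u(t))\,dB_{L_t},\qquad x(0)=x_0,
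\end{equation}
and seek to minimize
\begin{equation}\label{e:1.2}
J=\E\Big[\int_0^Tf_1(t,x(t),u(t))\,dt+\int_0^Tf_2(t,x(t),u(t))\,dL_t+h(x(T))\Big].
\end{equation}

When $L_t=t$, the stochastic maximum principle (SMP) for a general control domain is due to Peng \cite{Peng}. Zhang and Chen \cite[Theorem 5.12]{ZC1} gave an SMP for sub-diffusions with $\kappa>0$, $n=d=1$ and $b_2=f_2=0$. Very recently they extended it in \cite[Theorem 5.1]{ZC2} to \eqref{e:1.1}--\eqref{e:1.2} and to every subordinator that is not compound Poisson, using a corrected form of the martingale representation theorem of \cite{ZC1}. See \cite{NN,CYC} for time-changed systems with L\'evy noise and \cite{ZC3} for dynamic programming. In all these works the clock $L$ is exogenous. The method of \cite{ZC2} depends on this, because the adjoint equations are solved in a filtration that contains the whole path of $L$ at time zero.

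In many models the clock is not exogenous. In a heterogeneous medium the anomalous exponent depends on the position, which produces effects such as anomalous aggregation \cite{FF,St,ST}. In the bear market interpretation of \cite{ZC1}, the length of a quiet period should depend on the price and on the actions of a large trader. We therefore let $S$ have drift $\kappa(t,x,u)$ and L\'evy measure $\nu(t,x,u;da)$, and treat two classes of clocks.
\begin{itemize}
\item[(A)] {\it Modulated subordinators}: $\nu(t,x,u;da)=m(t,x,u,a)\nu_0(da)$, where $\kappa$ and $\nu_0$ are the characteristics of any subordinator that is not compound Poisson. The setting of \cite{ZC1,ZC2} is $m\equiv1$.
\item[(B)] {\it Variable order clocks}, with or without a controlled drift. The basic example is
$$\nu(t,x,u;[a,\infty))=a^{-\alpha(t,x,u)}\big/\,\Gamma(1-\alpha(t,x,u)).$$
\end{itemize}
Our main result, Theorem \ref{T:main}, and its proof contribute the following.
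\begin{enumerate}
\item[1)] For both classes, an optimal control $\bar u$ satisfies, $\PP\times dL_t$-a.e.,
\begin{equation}\label{e:1.3}
\delta f+p\cdot\delta b+\tr(q^\top\delta\sigma)+\tfrac12\tr(\delta\sigma^\top P\,\delta\sigma)+\int K(a)\,\delta\nu_T(da)\ge0 .
\end{equation}
Here $\delta$ denotes the change caused by replacing $\bar u$ with any other control value, $b$ and $f$ are the drift and cost per unit of $L$, and $\nu_T$ is $\nu$ truncated at the horizon. The new adjoint variable $K(a)$ is the price of falling into a trap of length $a$. Inside the traps a condition of Pontryagin type holds.

\item[2)] In class (B) the measure $\delta\nu_T$ may have infinite variation, and may be more singular than the optimal L\'evy measure. We show that optimality forces $K(a)=O(a)$, so that the integral in \eqref{e:1.3} converges absolutely. We also embed \eqref{e:1.3} in a one-parameter family of inequalities, which yields the identity $f+p\cdot b+\frac12\tr(q^\top\sigma)+\int K\,d\nu_T=0$.

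\item[3)] In class (B) the usual spike variation is not available. A small change of the state changes the lengths of all later traps, and hence the moment at which $S$ passes $T$. A change of measure cannot absorb this, since stable subordinators of different orders have singular laws. We construct a transport of the traps under which the perturbed and the optimal system reach the horizon together. The cost of the transported system has a second-order expansion whose coefficients solve one linear backward stochastic differential equation (BSDE).
\end{enumerate}

\begin{remark}\rm
(i) Several ingredients have antecedents. The identification of $p$ and $P$ with derivatives of a conditional cost goes back to Peng. It is developed for jump diffusions by Ma, Meng and Tang \cite{MMT}, with a fixed horizon and a fixed finite L\'evy measure. Joint variation of the state and a likelihood, which we use in class (A), appears in \cite{XY} for counting observations and first-order conditions. Our description of controls inside traps is the piecewise open-loop formulation of \cite{Davis}. The logarithmic time variable and the time change in Section \ref{S:3} are modelled on Lamperti's transformation \cite{La}. Varying the speed of time is a classical device in deterministic control \cite{DM}. An SMP with a control-dependent terminal time was obtained for a liquidation problem in \cite{CeZ}.

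(ii) We do not treat arbitrary kernels $\nu$. In class (B) the coefficients are assumed bounded and smooth in $(t,x)$. In both classes the law of a trap is determined at the moment it is entered.
\end{remark}

Section \ref{S:2} sets up the control problem. Section \ref{S:3} constructs the transport and the competing controls, and Section \ref{S:4} studies the adjoint equation. The SMP is proved in Section \ref{S:5} and applied in Section \ref{S:6}.

\section{The model}\label{S:2}

The control domain $U$ is a separable metric space. All data are Borel functions that are continuous in $u$, and all bounds on them are uniform in $(t,u)$. The following two hypotheses are in force throughout. In the setting of \cite{ZC1}, the first is implied by Hypothesis 5.1 there.

\begin{hypothesis}\label{H:1}\rm
For $g=b_1,b_2,\sigma,f_1,f_2$, the functions $g(t,0,u)$, $\nabla_xg$ and $\nabla_x^2g$ are bounded, and $\nabla^2_xg$ is Lipschitz in $x$. The Hessian of $h$ is bounded and Lipschitz.
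\end{hypothesis}

\begin{hypothesis}\label{H:2}\rm One of the following holds.
\begin{itemize}
\item[(A)] $\kappa\ge0$ is constant and $\nu(t,x,u;da)=m(t,x,u,a)\nu_0(da)$, where $\int(a\wedge1)\nu_0(da)<\infty$, and $\kappa>0$ or $\nu_0$ is infinite. Moreover $\inf m>0$, and there is a bounded $\varrho\in L^2(\nu_0)$ such that $|m-1|$, $|\nabla_xm|$, $|\nabla_x^2m|$ and the Lipschitz constant of $\nabla_x^2m$ in $x$ are at most $\varrho(a)$.
\item[(B)] Either $\kappa\equiv0$ or $\inf\kappa>0$, and for $|t|\le T$ and $0<a\le2T$,
\begin{equation}\label{e:tail}
\nu(t,x,u;[a,\infty))=m(t,x,u)\exp\Big(\int_a^T\alpha(t,x,u,\ell)\frac{d\ell}{\ell}\Big).
\end{equation}
The functions $b_1,b_2,\sigma,f_1,f_2,\kappa,\log m$ and $\alpha$ are bounded, and have bounded continuous derivatives up to order three in $(t,x,\log a)$. There are constants $0<\alpha_0\le\alpha_1<1$ such that $\alpha\ge\alpha_0$ everywhere and $\alpha\le\alpha_1$ for all $a$ below a fixed positive number. Finally, $a\,\partial_a\alpha\to0$ uniformly as $a\to0$.
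\end{itemize}
\end{hypothesis}

In (B), $\alpha/a$ is the rate of escape from a trap of age $a$. Negative times are included only to avoid one-sided derivatives. The variable order stable kernel corresponds to $\alpha$ independent of $a$. Exponential tempering of its tail adds a multiple of $a$ to $\alpha$, and is also allowed.

Let $\nu_T(t,x,u;\cdot)$ be the image of $\nu(t,x,u;\cdot)$ under $a\mapsto a\wedge(T-t)$. In both cases $\int a\,\nu_T(da)$ is bounded. A {\it plan} is a Borel map $w:[0,\infty)\to U$; it prescribes the control as a function of the age of the current trap. Let $\varphi(\ell)=\varphi(t,x,w;\ell)$ and $F$ be given by
$$
\varphi(\ell)=x+\int_0^\ell b_1(t+\ell',\varphi(\ell'),w(\ell'))\,d\ell',\qquad
F(t,x,w;a)=\int_0^af_1(t+\ell,\varphi(\ell),w(\ell))\,d\ell .
$$
We formulate the problem in the operational time $r=L_t$. A random function of $r$ and of further variables is called predictable if it is measurable for the product of the predictable and Borel $\sigma$-fields.

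\begin{definition}\label{D:adm}\rm
An {\it admissible control} consists of a filtered probability space $(\Omega,\cG,(\cG_r),\PP)$ satisfying the usual conditions, a $(\cG_r)$-Brownian motion $B$, a predictable $U$-valued process $u_r$, a predictable family of plans $w_r$, and an adapted c\`adl\`ag process $(S,X)$ in $[0,T]\times\R^n$. This process starts from $(0,x_0)$ and is stopped at $\zeta=\inf\{r:S_r=T\}$. On $[0,\zeta]$, the jump measure $N$ of $S$ has compensator $\nu_T(S_{r-},X_{r-},u_r;da)\,dr$, and
\begin{equation}\label{e:state}
\begin{aligned}
dS_r&=\kappa\,dr+\int a\,N(dr,da),\\
dX_r&=(\kappa b_1+b_2)\,dr+\sigma\,dB_r+\int\big(\varphi(S_{r-},X_{r-},w_r;a)-X_{r-}\big)N(dr,da),
\end{aligned}
\end{equation}
with coefficients evaluated at $(S_{r-},X_{r-},u_r)$. Its cost is
\begin{equation}\label{e:cost}
J=\E\Big[\int_0^\zeta(\kappa f_1+f_2)\,dr+\int_0^\zeta\!\!\int F(S_{r-},X_{r-},w_r;a)N(dr,da)+h(X_\zeta)\Big].
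\end{equation}
It is {\it optimal} if it minimizes $J$ among all admissible controls.
\end{definition}

To return to physical time, let $r=L_t:=\zeta\wedge\inf\{r':S_{r'}>t\}$ and $x(t)=\varphi(S_{r-},X_{r-},w_r;t-S_{r-})$. Put $u(t)=u_r$ if $t=S_{r-}$, and $u(t)=w_r(t-S_{r-})$ otherwise. Then \eqref{e:state} and \eqref{e:cost} become \eqref{e:1.1} and \eqref{e:1.2}. Since $w_r$ is predictable, the controller knows the age of a trap but not its remaining length.

We write $\pi_r(da)\,dr$ for the compensator of $N$, $\widetilde N$ for the compensated measure, and $\E_\tau=\E[\,\cdot\,|\,\cG_\tau]$. The letter $C$ denotes constants whose value may change.

\begin{lemma}\label{L:growth}
Let $i\ge1$ and let $dV=\beta\,dr+\Sigma\,dB+\int\gamma\,d\widetilde N$ between stopping times $\tau\le\theta$. Suppose that $|\beta_r|\le\mu_r|V_{r-}|$, $|\Sigma_r|^2\le\mu_r|V_{r-}|^2$, and $\int|\gamma_r|^jd\pi_r\le\mu_r|V_{r-}|^j$ for $j=2$ and $j=4i$, where $\mu$ is predictable. Then, with $c_i$ depending only on $i$,
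$$
\E_\tau\sup_{[\tau,\theta]}|V|^i\le2|V_\tau|^i\Big(\E_\tau\exp\Big(c_i\int_\tau^\theta\mu_rdr\Big)\Big)^{1/2}.
$$
\end{lemma}

\pf By It\^o's formula, $V'_r=|V_r|^{4i}\exp(-2c_i\int_\tau^r\mu)$ is a nonnegative local supermartingale if $c_i$ is large. The maximal inequality gives $\E_\tau\sup(V')^{1/2}\le2|V_\tau|^{2i}$. Now apply the Cauchy--Schwarz inequality. \qed

\begin{lemma}\label{L:mom}
For all $c>0$ and $i\ge1$ there is $C$ such that, for every admissible control and every stopping time $\tau\le\zeta$,
$$\E_\tau e^{c(\zeta-\tau)}\le C,\qquad \E_\tau\sup_{[\tau,\zeta]}|X|^i\le C(1+|X_\tau|)^i.$$
In particular, the conditional cost incurred after $\tau$ is bounded in absolute value by $C(1+|X_\tau|)^2$.
\end{lemma}

\pf The pair $(\kappa,\nu)$ dominates the characteristics of a fixed subordinator with unbounded Laplace exponent $\Phi$. In (A) take $(\kappa,(\inf m)\nu_0)$. In (B) take zero drift and a small multiple of $a^{-1}\1_{(0,T]}(a)\,da$. For $j>0$, the process $e^{-jS_r+\Phi(j)r}\1_{\{r<\zeta\}}$ is a supermartingale. Hence $\PP(\zeta-\tau>l\,|\,\cG_\tau)\le e^{jT-\Phi(j)l}$, which proves the first bound. Since $|\varphi(a)-x|+|F(a)|\le Ca(1+|x|)$, the second bound follows from Lemma \ref{L:growth} with $V=(1,X)$ and constant $\mu$. The last assertion follows because the traps have total length at most $T$. \qed

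\section{Transport of traps}\label{S:3}

For $t<T$ put $\rho=T-t$ and $\xi=\log(T/\rho)$. From now on we use $z=(\xi,x)$ in place of $(t,x)$ as the argument of all coefficients. Add a zero first row to $\sigma$ and set
$$
b=(\kappa/\rho,\ \kappa b_1+b_2),\qquad f=\kappa f_1+f_2,\qquad
\Gamma(z,w;a)=\big(-\log(1-a/\rho),\ \varphi(z,w;a)-x\big).
$$
The first component of $\Gamma$ is defined to be $0$ when $a=\rho$. For $r<\zeta$, \eqref{e:state} reads $dZ=b\,dr+\sigma\,dB+\int\Gamma\,dN$.

We shall compare systems located at $z$ and $z+y$. The displacement $y=(y^0,y')$ lies in
$$E=\{0\}\times\R^n\ \hbox{ in case (A)},\qquad E=\R\times\R^n\ \hbox{ in case (B)}.$$
The time remaining at $z+y$ is $\rho_y=\rho e^{-y^0}$.

\subsection{Construction and estimates}

Fix $z$ with $\xi\ge0$, a value $v\in U$ and a plan $w$. For $y\in E$ with $|y|\le1/2$ we define a speed $s(y)>0$, a density $\lambda(y,a)>0$ and an increasing bijection $c(y,\cdot):(0,\rho]\to(0,\rho_y]$ such that
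\begin{equation}\label{e:push}
c(y,\cdot)\ \hbox{ maps the measure }\ \lambda(y,a)\nu_T(z,v;da)\ \hbox{ to }\ s(y)\nu_T(z+y,v;\cdot),
\end{equation}
and such that $s(0)=1$, $\lambda(0,a)=1$ and $c(0,a)=a$.

In case (A), take $s=1$, $c(y,a)=a$ and $\lambda(y,a)=m_T(z+y,v,a)/m_T(z,v,a)$. Here $m_T=m$ for $a<\rho$, while $m_T(\cdot,\rho)$ is the $\nu_0$-average of $m$ over $[\rho,\infty)$, or $1$ if this set is null.

In case (B), let $k(z,v)=\nu(z,v;[\rho,\infty))$ be the rate of traps that reach the horizon. Put
$$
s(y)=\frac{k(z,v)}{k(z+y,v)}\ \hbox{ if }\kappa\equiv0,\qquad
s(y)=e^{-y^0}\frac{\kappa(z,v)}{\kappa(z+y,v)}\ \hbox{ if }\inf\kappa>0,
$$
and $\vartheta(y)=\log\big(s(y)k(z+y,v)/k(z,v)\big)$. Let $\lambda(y,a)=1$ for $a<\rho$ and $\lambda(y,\rho)=e^{\vartheta(y)}$. Define $c=c(y,a)\in(0,\rho_y]$ by
\begin{equation}\label{e:quant}
s(y)\,\nu(z+y,v;[c,\rho_y))=\nu(z,v;[a,\rho)).
\end{equation}
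Both measures have positive densities and infinite mass near zero. Thus $c(y,\cdot)$ is an increasing bijection, and \eqref{e:push} holds.

In both cases the transported plan is $w^y=w\circ c(y,\cdot)^{-1}$, extended by a constant outside $(0,\rho_y]$. The transported coefficients are
\begin{equation}\label{e:star}
\begin{gathered}
b^*(y)=s(y)b(z+y,v),\qquad \sigma^*(y)=\sqrt{s(y)}\,\sigma(z+y,v),\qquad f^*(y)=s(y)f(z+y,v),\\
\Gamma^*(y,a)=\Gamma(z+y,w^y;c(y,a)),\qquad F^*(y,a)=F(z+y,w^y;c(y,a)).
\end{gathered}
\end{equation}

Suppose that a Euclidean norm on $E$ and a closed ball $\BB$ centered at $0$ are given. For a function $g$ of $y\in\BB$, let $[g]$ be the sum of $\sup|\nabla g|$, $\sup|\nabla^2g|$ and the Lipschitz constant of $\nabla^2g$. Let $\|g\|=\sup|g|+[g]$. The given norm is used both for the argument and for values in $E$.

\begin{lemma}\label{L:transport}
Let $0<\delta\le1/2$. There are a Euclidean norm on $E$, a ball $\BB$ of radius $\delta_0\le1$ in this norm, and a constant $C$ such that, for all $(z,v,w)$ as above,
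\begin{gather}
[b^*]+[\sigma^*]^2+\int\big([\Gamma^*]+[\Gamma^*]^{48}+[\lambda]^2+[\lambda]^{48}\big)\nu_T(z,v;da)\le\mu(z,v),\label{e:b1}\\
\|s\|+\|f^*\|+\int\|\lambda F^*\|\,\nu_T(z,v;da)\le C\mu(z,v)(1+|x|).\label{e:b2}
\end{gather}
Here $\mu=C$ in case (A). In case (B) with $\inf\kappa>0$, $\mu=C\rho^{-\alpha_2}$ for some $\alpha_2\in(0,1)$. In case (B) with $\kappa\equiv0$,
$$\mu(z,v)=k(z,v)\big(C_0\delta+C\1_{\{\xi\le C\}}\big),$$
where $C_0$ does not depend on $\delta$.
\end{lemma}

\pf We use the standard norm and a radius $\delta_0\le1/2$ until Step 4.

In case (A), $[b^*]$ and $[\sigma^*]$ are bounded and $\|f^*\|\le C(1+|x|)$. Gronwall's inequality gives $[\Gamma^*]\le Ca$ and $\|F^*\|\le Ca(1+|x|)$. Moreover $[\lambda]\le C\varrho(a)$ for $a<\rho$, and the same bound holds at $a=\rho$ with the average of $\varrho$ over $[\rho,\infty)$. The assertion follows from Jensen's inequality.

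Now assume (B) and fix $\omega\in(1,1/\alpha_1)$. By \eqref{e:tail},
\begin{equation}\label{e:k}
C^{-1}e^{\alpha_0\xi}\le k(z,v)\le Ce^{\alpha_1\xi},\qquad [\log k(z+\cdot\,,v)]\le C(1+\xi).
\end{equation}

{\it Step 1: the lengths of the traps.} Write $k=k(z,v)$, and label $a\in(0,\rho]$ by the number $\eta\ge0$ for which $\nu(z,v;[a,\infty))=ke^\eta$. In this variable $\nu_T(z,v;\cdot)$ is the measure $ke^\eta d\eta$ plus an atom of mass $k$ at $\eta=0$. Therefore
\begin{equation}\label{e:eta}
\int e^{-\omega\eta}\,d\nu_T\le Ck .
\end{equation}
Write $c=\rho_ye^{-\varsigma}$ and $A(y,l)=\alpha(z+y,v,\rho_ye^{-l})$. The derivatives of $A$ up to order three are bounded, and \eqref{e:quant} becomes
\begin{equation}\label{e:impl}
\int_0^{\varsigma}A(y,l)\,dl=\eta',\qquad \eta':=\log\big(1+e^{-\vartheta(y)}(e^\eta-1)\big).
\end{equation}
Consequently $\eta'/C\le\varsigma\le\eta'/\alpha_0$ and $\varsigma\ge\eta'/\alpha_1-C$. Since $\partial\eta'/\partial\vartheta=-(1-e^{-\eta'})$, we have $|\eta'-\eta|\le|\vartheta|$ and $|\nabla_y^i\eta'|\le C(1+[\vartheta])^i\eta'$ for $i\le3$. Differentiating \eqref{e:impl} successively and using $A\ge\alpha_0$, we obtain
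\begin{equation}\label{e:vs}
|\nabla_y^i\varsigma|\le C(1+[\vartheta])^i\,\varsigma(1+\varsigma)^{i-1},\qquad i=1,2,3.
\end{equation}

For $\eta>0$ the first component of $\Gamma^*$ is $\Gamma^{*0}=-\log(1-e^{-\varsigma})$. Its $i$-th derivative in $\varsigma$ is $O(\varsigma^{-i})$ for $\varsigma\le1$ and $O(e^{-\varsigma})$ for $\varsigma\ge1$. The singularity at zero is cancelled by the factor $\varsigma$ in \eqref{e:vs}. We also have
$$
-\partial_\eta c=\frac{c\,e^{\eta-\eta'-\vartheta}}{A(y,\varsigma)},\qquad
(1+\varsigma)^3e^{-\varsigma}\le Ce^{-\omega\eta'}\le Ce^{\omega|\vartheta|}e^{-\omega\eta}.
$$
Put $W=(1+[\vartheta])^3\exp((2+\omega)\sup_\BB|\vartheta|)$. The chain rule now gives
\begin{equation}\label{e:c}
[\Gamma^{*0}]\le CWe^{-\omega\eta},\qquad \|c\|+\|\partial_\eta c\|\le CW\rho\,e^{-\omega\eta}.
\end{equation}
If $\kappa\equiv0$, then $\vartheta=0$ and $W=1$. Otherwise \eqref{e:k} gives $W\le C(1+\xi)^3e^{C\delta_0\xi}$. In that case we choose $\delta_0$ so small that $W\rho\le C$ and $kW^{48}\le C\rho^{-\alpha_2}$, where $\alpha_2=(1+\alpha_1)/2$.

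{\it Step 2: the motion inside a trap.} Let $a(\eta)$ be the length with label $\eta$, and regard $c$ as a function of $(y,\eta)$. By the definition of $w^y$, the position $\varphi^*(y,\eta)$ at the end of the transported trap solves
$$
\varphi^*(y,\eta)=x+y'+\int_\eta^\infty b_1\big(T-\rho_y+c(y,l),\varphi^*(y,l),w(a(l))\big)\,|\partial_\eta c(y,l)|\,dl,
$$
where $b_1$ is written in physical time. The control in this equation does not depend on $y$, so no regularity of $w$ is needed. By \eqref{e:c}, the integrand and its derivatives up to order three in $(y,\varphi^*)$ are bounded by $CW\rho e^{-\omega l}$. As $W\rho\le C$, Gronwall's inequality applies to the differentiated equations with a uniform constant. The function $F^*$ is the same integral with $f_1$ in place of $b_1$. Hence
\begin{equation}\label{e:flow}
\|\varphi^*-x-y'\|+\|F^*\|\le CW\rho\,e^{-\omega\eta}.
\end{equation}

{\it Step 3: the case $\inf\kappa>0$.} By the choice of $s$, the first component of $b^*$ is $\kappa(z,v)/\rho$, which does not depend on $y$. Thus $[b^*]$, $[\sigma^*]$, $\|s\|$ and $\|f^*\|$ are bounded. Also $[\lambda]\le CW\1_{\{\eta=0\}}$. So \eqref{e:b1} and \eqref{e:b2} follow from \eqref{e:eta}, \eqref{e:c}, \eqref{e:flow} and the choice of $\delta_0$.

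{\it Step 4: the case $\kappa\equiv0$.} Here $\lambda=1$. Let $o(1)$ denote a bounded function of $\xi$ alone that tends to zero as $\xi\to\infty$. By \eqref{e:k},
$$\|s\|+\|\sqrt s\|^2\le Ck(1+\xi)^6e^{-\alpha_0\xi}=k\,o(1).$$
The same bound therefore holds for $\|b^*\|+\|\sigma^*\|^2+\|f^*\|$. The right side of \eqref{e:flow} is $o(1)e^{-\omega\eta}$. Next, $|\partial_{y^0}A|=|\rho_y\partial_t\alpha-a\partial_a\alpha|\le o(1)$. Since $\eta'=\eta$, \eqref{e:impl} gives $|\partial_{y^0}\varsigma|\le o(1)\varsigma$, and so $|\partial_{y^0}\Gamma^{*0}|\le o(1)e^{-\omega\eta}$.

Now pass to the norm $(|y^0/\delta|^2+|y'/\delta^2|^2)^{1/2}$ and take $\BB$ to be its unit ball, which is contained in the standard ball of radius $1/2$. The size of $\partial_{y^0}\Gamma^{*0}$ is unchanged. Every other derivative of $\Gamma^{*0}$ of order one, two or three gains at least a factor $\delta$. All remaining terms change by factors that depend only on $\delta$. By \eqref{e:eta}, the left side of \eqref{e:b1} is at most $k(C_1\delta+C_\delta\,o(1))$, with $C_1$ independent of $\delta$. This gives \eqref{e:b1} with $C_0=2C_1$. Finally, \eqref{e:b2} holds because its left side is at most $C_\delta k$. \qed

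\subsection{Variations of a control}

Fix an admissible control, and denote its processes by $\bar u,\bar w,\bar S,\bar X$ and $\bar Z=(\bar\xi,\bar X)$. The symbols $B,N,\pi,\zeta$ refer to this control. Put $\bar\rho_r=T-\bar S_{r-}$ and $\mu_r=\mu(\bar Z_{r-},\bar u_r)$.

\begin{lemma}\label{L:exp}
For every $c_0>0$ one can choose $\delta$ in Lemma \ref{L:transport} so that $\E_\tau\exp(c_0\int_\tau^\zeta\mu_rdr)\le C$ for all stopping times $\tau\le\zeta$.
\end{lemma}

\pf In case (A) this is Lemma \ref{L:mom}. In case (B) with $\inf\kappa>0$, we have $T\geq\bar\rho_r\ge(\zeta-r)\inf\kappa$, so $\int_0^\zeta\bar\rho_r^{-\alpha_2}dr$ is bounded.

Let $\kappa\equiv0$ in case (B), and put $\mathcal A_r=\int_\tau^rk(\bar Z_{r'},\bar u_{r'})\,dr'$. A trap with label $\eta>0$ increases $\bar\xi$ by at least $e^{-\eta/\alpha_0}$, and a trap with label $0$ ends the process. Hence, for $j\ge0$,
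$$
\exp\big(-j\bar\xi_r+\Phi_0(j)\mathcal A_r\big)\1_{\{r<\zeta\}},\qquad
\Phi_0(j):=1+\int_0^\infty\big(1-\exp(-je^{-\eta/\alpha_0})\big)e^\eta d\eta,
$$
is a supermartingale after $\tau$. Stop it when $\mathcal A$ reaches $l$. With $j=0$ we get $\PP(\mathcal A_\zeta>l\,|\,\cG_\tau)\le e^{-l}$. Since $\bar\xi$ is nondecreasing, we also get
$$
\PP\Big(\int_\tau^\zeta\1_{\{\bar\xi_r\le C\}}d\mathcal A_r>l\,\Big|\,\cG_\tau\Big)\le e^{jC-\Phi_0(j)l}.
$$
As $\Phi_0(j)\to\infty$, the last integral has bounded conditional exponential moments of every order. Take $2c_0C_0\delta<1$ and apply the Cauchy--Schwarz inequality. \qed

We fix $c_0$ larger than the constant $c_{12}$ of Lemma \ref{L:growth} and larger than twice the constant $c$ in the proof of Theorem \ref{T:BSDE}. These constants depend only on $n$ and $d$. This choice fixes $\delta$, the norm on $E$, the ball $\BB$ and $\mu$.

A {\it variation} is a predictable family $(v_r,w_r,\hat s_r,\hat\lambda_r,\hat c_r)$. Here $v_r\in U$, $w_r$ is a plan, $\hat s_r>0$, $\hat\lambda_r(a)>0$, and $\hat c_r$ is an increasing bijection of $(0,\bar\rho_r]$ such that
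\begin{equation}\label{e:push2}
\hat c_r\ \hbox{ maps }\ \hat\lambda_r\pi_r\ \hbox{ to }\ \hat s_r\,\nu_T(\bar Z_{r-},v_r;\cdot).
\end{equation}
In case (A) we require $\hat s=1$ and $\hat c(a)=a$. The {\it trivial variation} is $(\bar u,\bar w,1,1,\mathrm{id})$. Given a variation, form the functions \eqref{e:star} from $(z,v,w)=(\bar Z_{r-},v_r,w_r)$ and set
\begin{align*}
\beta_r(y)&=\hat s_rb^*(y)-b(\bar Z_{r-},\bar u_r),&
\gamma_r(y,a)&=\Gamma^*(y,\hat c_r(a))-\Gamma(\bar Z_{r-},\bar w_r;a),\\
\Sigma_r(y)&=\sqrt{\hat s_r}\,\sigma^*(y)-\sigma(\bar Z_{r-},\bar u_r),&
\Lambda_r(y,a)&=\hat\lambda_r(a)\lambda(y,\hat c_r(a)),\\
g_r(y)&=\hat s_rf^*(y),& G_r(y,a)&=F^*(y,\hat c_r(a)).
\end{align*}
Note that $\beta$, $\gamma$ and the columns of $\Sigma$ take values in $E$. Define the displacement $\Delta$, the density $D$ and the accumulated cost $I$ by
\begin{equation}\label{e:DDI}
\begin{aligned}
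d\Delta_r&=\beta_r(\Delta_{r-})dr+\Sigma_r(\Delta_{r-})dB_r+\int\gamma_r(\Delta_{r-},a)N(dr,da),\\
dD_r&=D_{r-}\int(\Lambda_r(\Delta_{r-},a)-1)\widetilde N(dr,da),\\
dI_r&=g_r(\Delta_{r-})dr+\int G_r(\Delta_{r-},a)N(dr,da),
\end{aligned}
\end{equation}
up to the time $\theta=\zeta\wedge\inf\{r:|\Delta_r|\ge\delta_0\}$. For all variations used below, $\hat s$ is bounded, and the coefficients have Lipschitz and growth bounds that are a.s.\ integrable in $r$; see \eqref{e:b1} and \eqref{e:Rbd}. So \eqref{e:DDI} has a unique solution.

\begin{lemma}\label{L:adm}
Let $(\Delta_0,D_0,I_0)=(0,1,0)$, and suppose that $D$ stopped at $\theta$ is uniformly integrable. Then there is an admissible control with cost $\E[D_\theta(I_\theta+\cV)]$, where $\cV$ is $\cG_\theta$-measurable and
\begin{equation}\label{e:V}
|\cV|\le C(1+|\bar X_\theta|+|\Delta_\theta|)^2,\qquad \cV=h(\bar X_\zeta+\Delta'_\zeta)\ \hbox{ on }\{\theta=\zeta\}.
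\end{equation}
\end{lemma}

\pf Let $\mathbb Q=D_\theta\PP$. By Girsanov's theorem \cite[III.3.11 and III.3.17]{JS}, $B$ is a $\mathbb Q$-Brownian motion, and $N$ has $\mathbb Q$-compensator $\Lambda_r(\Delta_{r-},a)\pi_r(da)dr$ up to $\theta$. Put $S=T-(T-\bar S)e^{-\Delta^0}$ and $X=\bar X+\Delta'$, so that $Z=\bar Z+\Delta$. On $[0,\theta]$, the process $S$ equals $T$ exactly when $\bar S$ does.

Let $\tilde s_r=\hat s_rs(\Delta_{r-})$. A jump $a$ of $\bar S$ produces the jump $c(\Delta_{r-},\hat c_r(a))$ of $S$. By \eqref{e:push} and \eqref{e:push2}, the jump measure of $S$ has $\mathbb Q$-compensator $\tilde s_r\nu_T(Z_{r-},v_r;\cdot)dr$. By \eqref{e:DDI}, $(S,X)$ solves \eqref{e:state} with control $v_r$ and predictable plans $w_r^{\Delta_{r-}}$, with $dr$ and $dB$ replaced by $\tilde s\,dr$ and $\sqrt{\tilde s}\,dB$. Its accumulated cost is $I$. Now $\int_0^\theta\tilde s_rdr<\infty$ by \eqref{e:b2}. Put $\tilde s=1$ after $\theta$. The continuous and strictly increasing time change $r\mapsto\int_0^r\tilde s$ removes these factors, and by L\'evy's theorem it turns $\int\sqrt{\tilde s}\,dB$ into a Brownian motion.

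It remains to continue the system after $\theta$ on $\{\theta<\zeta\}$, which we do with a constant control $u_0$. In case (A), keep $B$ and $\bar S$, solve the Lipschitz equation for $X$, and change the measure again with jump density $d\nu_T(Z_{r-},u_0;\cdot)/d\pi_r$. This is legitimate by Lemmas \ref{L:growth} and \ref{L:mom}. In case (B), adjoin an independent Poisson measure with intensity $dr\,dl$ on $(0,\infty)^2$, and let a point with mark $l$ produce a trap of length
$$\sup\{a\le T-t:\nu(t,x,u_0;[a,\infty))\ge l\}.$$
By \eqref{e:tail}, this length and its Lipschitz constant in $(t,x)$ are at most $C(1+l)^{-\omega}$, where $1<\omega<1/\alpha_1$. So \eqref{e:state} has a strong solution up to the time when $S$ reaches $T$.

Let $\cV$ be the conditional expectation, given $\cG_\theta$, of the cost incurred after $\theta$, including the terminal cost. Then \eqref{e:V} follows from Lemma \ref{L:mom}. \qed

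\section{The adjoint BSDE}\label{S:4}

All adjoint variables will be coefficients of one random polynomial. Let $\mathcal P$ be the space of polynomials of degree at most two on $E$, normed by the Euclidean norm of the coefficients in an orthonormal basis. Let $\cT g\in\mathcal P$ denote the second-order Taylor polynomial of $g$ at $0$. Given a variation, define
$$
\cL_r\phi(y)=\nabla\phi(y)\cdot\beta_r+\tfrac12\tr\big(\Sigma_r^\top\nabla^2\phi(y)\Sigma_r\big)+\int\Lambda_r\big(\phi(y+\gamma_r)-\phi(y)\big)\pi_r(da).
$$
For $\phi\in\mathcal P$, $\psi\in\mathcal P^d$ and $\chi\in L^2(\pi_r;\mathcal P)$, define
\begin{equation}\label{e:H}
\HH_r(y)=g_r+\cL_r\phi(y)+\sum_{j=1}^d\nabla\psi^j(y)\cdot\Sigma_r^j+\int\Big(\Lambda_r\big(G_r+\chi(a)(y+\gamma_r)\big)-\chi(a)(y)\Big)\pi_r(da).
\end{equation}
In these formulas the coefficients are evaluated at $y$ or $(y,a)$. We write $\bar\HH_r$ for the function \eqref{e:H} of the trivial variation, and $|\chi|_r$ for the norm in $L^2(\pi_r;\mathcal P)$.

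For the trivial variation, $\beta,\Sigma,\gamma$ and $\Lambda-1$ vanish at $y=0$. By \eqref{e:b1} and Young's inequality, the function $(1+[\Lambda])([\gamma]+[\gamma]^2)$ and its square have $\pi_r$-integrals bounded by a numerical multiple of $\mu_r$. Hence the product rule, the Cauchy--Schwarz inequality and \eqref{e:b2} give
\begin{equation}\label{e:Hbd}
\|\bar\HH_r\|\le C\mu_r(1+|\bar X_{r-}|)+c_{n,d}\Big(\mu_r|\phi|+\sqrt{\mu_r}\,\big(|\psi|+|\chi|_r\big)\Big),
\end{equation}
where $c_{n,d}$ depends only on $n$ and $d$. The function $\bar\HH_r$ is affine in $(\phi,\psi,\chi)$, and its linear part satisfies \eqref{e:Hbd} without the first term.

The {\it adjoint equation} is the following $\mathcal P$-valued linear BSDE on $[0,\zeta]$:
\begin{equation}\label{e:BSDE}
d\phi_r=-\cT\bar\HH_r\,dr+\psi_r\,dB_r+\int\chi_r(a)\widetilde N(dr,da)+dM_r,\qquad \phi_\zeta=\cT\bar h .
\end{equation}
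Here $\bar h(y)=h(\bar X_\zeta+y')$, the processes $\psi$ and $\chi$ are predictable, and $\bar\HH_r$ is evaluated at $(\phi_{r-},\psi_r,\chi_r)$. The process $M$ is a square integrable martingale, null at zero and strongly orthogonal to all stochastic integrals with respect to $B$ and $\widetilde N$. Thus no martingale representation property is assumed. The equation does not depend on the norm chosen on $E$. Put
$$
\Xi_\tau=\sup_{[\tau,\zeta]}|\phi|+\Big(\int_\tau^\zeta\big(|\psi_r|^2+|\chi_r|_r^2\big)dr\Big)^{1/2}.
$$

\begin{theorem}\label{T:BSDE}
Equation \eqref{e:BSDE} has a unique solution with $\E\,\Xi_0^2<\infty$. For every stopping time $\tau\le\zeta$,
\begin{equation}\label{e:Xi}
\E_\tau\Xi_\tau^2\le C(1+|\bar X_\tau|)^4 .
\end{equation}
\end{theorem}

\pf We prove existence and \eqref{e:Xi} by the weighted contraction argument of \cite{EH}. Uniqueness is proved after Proposition \ref{P:exp}. For $c\ge2$ let $e_r=\exp(c\int_0^r\mu)$ and
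$$
\mathcal N_\tau(\phi,\psi,\chi)=\E_\tau\int_\tau^\zeta e_r\big(\mu_r|\phi_r|^2+|\psi_r|^2+|\chi_r|_r^2\big)dr .
$$
Given a triple with $\E\mathcal N_0<\infty$, let $\mathfrak h_r=\cT\bar\HH_r$ be evaluated at this triple, and put
$$\mathcal R_\tau=e_\zeta|\cT\bar h|^2+\frac2c\int_\tau^\zeta e_r|\mathfrak h_r|^2\mu_r^{-1}dr.$$
If $c_0\ge2c$, then \eqref{e:Hbd} and Lemmas \ref{L:mom} and \ref{L:exp} give
\begin{equation}\label{e:R}
\E_\tau\mathcal R_\tau\le Ce_\tau(1+|\bar X_\tau|)^4+\frac{c'}{c}\,\mathcal N_\tau(\phi,\psi,\chi),
\end{equation}
where $c'$ depends only on $n$ and $d$. We take $c=\max(2,2c')$.

Set $\tilde\phi_r=\E_r[\cT\bar h+\int_r^\zeta\mathfrak h]$. For $r\ge\tau$, the Cauchy--Schwarz inequality gives $e_r^{1/2}|\tilde\phi_r|\le2\E_r\mathcal R_\tau^{1/2}$. By Doob's inequality,
\begin{equation}\label{e:sup}
\E_\tau\sup_{\tau\le r\le\zeta}e_r|\tilde\phi_r|^2\le16\,\E_\tau\mathcal R_\tau .
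\end{equation}
Project the martingale part of $\tilde\phi$ onto the stable subspace of integrals with respect to $B$ and $\widetilde N$. This defines integrands $\tilde\psi,\tilde\chi$ and an orthogonal remainder. Apply It\^o's formula to $e_r|\tilde\phi_r|^2$, use $2|\tilde\phi||\mathfrak h|\le\frac c2\mu|\tilde\phi|^2+\frac2c|\mathfrak h|^2/\mu$, and remove the localization by means of \eqref{e:sup}. The result is
$$\mathcal N_\tau(\tilde\phi,\tilde\psi,\tilde\chi)\le\E_\tau\mathcal R_\tau.$$

For the difference of two triples the same estimates hold without the first term in \eqref{e:R}. So the map $(\phi,\psi,\chi)\mapsto(\tilde\phi,\tilde\psi,\tilde\chi)$ is a contraction for the norm $(\E\mathcal N_0)^{1/2}$. Its fixed point solves \eqref{e:BSDE} and satisfies $\mathcal N_\tau\le\E_\tau\mathcal R_\tau\le Ce_\tau(1+|\bar X_\tau|)^4$. Together with \eqref{e:sup}, this gives \eqref{e:Xi}. \qed

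From now on $\HH_r$ and $\bar\HH_r$ are evaluated at the solution of \eqref{e:BSDE}.

\begin{lemma}\label{L:Ito}
For a solution of \eqref{e:DDI}, the process
$$D_r\big(I_r+\phi_r(\Delta_r)\big)-\int^rD_{r'}\,(\HH_{r'}-\cT\bar\HH_{r'})(\Delta_{r'})\,dr'$$
is a local martingale up to $\theta$.
\end{lemma}

\pf Write $y=\Delta_{r-}$. The process $DI$ has drift $D(g+\int\Lambda G\,d\pi)$. For a fixed monomial $\mathsf m$ of degree at most two, the process $D\,\mathsf m(\Delta)$ has drift $D\cL\mathsf m(y)$. Its Brownian integrand is $D\nabla\mathsf m(y)^\top\Sigma$, and its jump integrand is $D_-(\Lambda\mathsf m(y+\gamma)-\mathsf m(y))$. Multiply this process by the coefficient of $\mathsf m$ in $\phi_r$, apply the product rule, and sum over $\mathsf m$. The martingale $M$ contributes no drift, by orthogonality. The remaining predictable covariations contribute
$$D\sum_j\nabla\psi^j(y)\cdot\Sigma^j+D\int\big(\Lambda\chi(y+\gamma)-\chi(y)\big)d\pi.$$
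The drift of $\phi$ contributes $-D\,\cT\bar\HH(y)$. The sum of all these terms is $D(\HH-\cT\bar\HH)(y)$. \qed

The next result identifies $\phi$ as the Taylor polynomial of the cost of the transported system.

\begin{prop}\label{P:exp}
Let $\tau\le\zeta$ be a stopping time. Solve \eqref{e:DDI} after $\tau$ for the trivial variation, with $\cG_\tau$-measurable $\Delta_\tau$ and with $D_\tau=1$, $I_\tau=0$. If $\cV$ satisfies \eqref{e:V}, then
$$
\big|\E_\tau[D_\theta(I_\theta+\cV)]-\phi_\tau(\Delta_\tau)\big|\le C(1+|\bar X_\tau|)^2|\Delta_\tau|^3 .
$$
\end{prop}

\pf By \eqref{e:b1} and Lemmas \ref{L:growth} and \ref{L:exp},
\begin{equation}\label{e:12}
\E_\tau\sup_{[\tau,\theta]}|\Delta|^{12}\le C|\Delta_\tau|^{12},\qquad \E_\tau\sup_{[\tau,\theta]}D^{12}\le C .
\end{equation}
Put $\Xi'=\Xi_\tau+\sup_{[\tau,\zeta]}(1+|\bar X|)^2$ and $\mathcal M=1+\int_\tau^\zeta\mu$. By Taylor's formula and \eqref{e:Hbd},
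$$\int_\tau^\theta|\bar\HH_r-\cT\bar\HH_r|(\Delta_r)\,dr\le C\mathcal M\,\Xi'\sup|\Delta|^3.$$
We also have $|\cV-\phi_\theta(\Delta_\theta)|\le C\Xi'|\Delta_\theta|^3$. On $\{\theta=\zeta\}$ this is Taylor's formula for $h$. On $\{\theta<\zeta\}$ it follows from \eqref{e:V} and $|\Delta_\theta|\ge\delta_0$. Finally, $\sup|I|\le C\mathcal M\,\Xi'$, by \eqref{e:b2} and because the transported traps have total length at most $2T$.

Thus the local martingale in Lemma \ref{L:Ito} is dominated by $C\mathcal M\,\Xi'\sup D\,(1+\sup|\Delta|)^3$. This variable has finite conditional expectation, by H\"older's inequality with exponents $8,2,8,4$. So optional stopping applies, and the quantity to be estimated is at most
$$
C\,\E_\tau\big[\mathcal M\,\Xi'\sup D\,\sup|\Delta|^3\big]\le C\big(\E_\tau\Xi'^2\big)^{1/2}|\Delta_\tau|^3 .
$$
Now use \eqref{e:Xi} and Lemma \ref{L:mom}. \qed

Up to its last sentence, this proof applies to every solution with $\E\,\Xi_0^2<\infty$. Take $\cV=h(\bar X_\theta+\Delta'_\theta)$ and let $\Delta_\tau=y$ be rational. The conditional expectation in Proposition \ref{P:exp} does not depend on the solution. So two solutions differ at time $\tau$ by a polynomial in $\mathcal P$ that is $O(|y|^3)$, and this polynomial is zero. This proves the uniqueness in Theorem \ref{T:BSDE}.

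\section{Stochastic maximum principle}\label{S:5}

We now assume that the fixed control is optimal. ``Almost everywhere'' refers to $\PP\times dr$ on $\{r<\zeta\}$, which is $\PP\times dL_t$ in physical time. In the standard coordinates of $E$, write
$$\phi_r(y)=Y_r+p_r\cdot y+\tfrac12\,y\cdot P_ry,$$
and let $q_r$ be the matrix with columns $\nabla\psi^j_r(0)$. By Proposition \ref{P:exp} with $\Delta_\tau=0$, $Y$ is the conditional remaining cost. Define
$$
\phi_r^a=\phi_{r-}+\chi_r(a),\qquad K_r(a)=F(\bar Z_{r-},\bar w_r;a)+\chi_r(a)(0).
$$
Thus $K_r(a)$ is the cost paid during a trap of length $a$ plus the expected jump of $Y$ that the trap causes.

\subsection{Spiking variation}

For an integer $R>|x_0|+1/T$ let
$$\tau_R=R\wedge\inf\{r:|\bar X_r|>R\hbox{ or }T-\bar S_r<1/R\}.$$
Then $\tau_R\le\zeta$, and the intervals $(0,\tau_R]$ cover $(0,\zeta)$. Constants denoted by $C_R$ may depend on $R$ but not on the variation. On $[0,\tau_R]$ we have $|\bar X_r|\le C_R$, and so $|\phi_r|\le C_R$ by \eqref{e:Xi}.

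Let $V(r,a)$ be bounded and predictable, and vanish for $r>\tau_R$ and for $a$ below a fixed positive number. The orthogonality of $M$ gives
\begin{equation}\label{e:jump}
\E\iint V\phi_r\,N(dr,da)=\E\iint V\phi^a_r\,\pi_r(da)\,dr .
\end{equation}
It follows that, almost everywhere on $(0,\tau_R]$,
\begin{equation}\label{e:phia}
|\phi_r^a|\le C_R\quad\hbox{for $\pi_r$-a.e. }a.
\end{equation}

An {\it $R$-variation} is a variation that is trivial after $\tau_R$ and has three further properties: $\hat s$ and $\hat\lambda$ lie between two positive constants, $\int(\hat\lambda-1)^2d\pi_r$ is bounded, and $\hat c_r(a)=a$ for $a\ge\bar\rho_r/2$. The last property implies that $|\gamma_r(0,a)|\le C_R(a+\hat c_r(a))$ on $(0,\tau_R]$. The function $\mu(z,v)$ is bounded on $\{\rho\ge1/R\}$. So Lemma \ref{L:transport} and \eqref{e:push2} give, on $(0,\tau_R]$,
\begin{equation}\label{e:Rbd}
\|\beta\|+\|\Sigma\|+\|g\|+\int\big(\|\gamma\|+\|\gamma\|^{48}+\|\Lambda-1\|^2+\|\Lambda-1\|^{48}+\|\Lambda G\|\big)d\pi_r\le C',
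\end{equation}
where $C'$ denotes constants that may depend on the variation.

\begin{lemma}\label{L:var}
There is a constant $C_R$ such that for every $R$-variation, almost everywhere on $(0,\tau_R]$,
\begin{equation}\label{e:var}
\HH_r(0)-\bar\HH_r(0)+C_R\int|\gamma_r(0,a)|^3\hat\lambda_r(a)\pi_r(da)\ge0 .
\end{equation}
\end{lemma}

\pf Let $C_R$ bound the factor $C(1+|\bar X_\tau|)^2$ of Proposition \ref{P:exp} for $\tau\le\tau_R$. Put
$$\Psi_r=\HH_r-\cT\bar\HH_r+C_R\,\cL_r(|\cdot|^3),\qquad \Theta_r=1+|\psi_r|+|\chi_r|_r .$$
Then $\Psi_r(0)$ is the left side of \eqref{e:var}. The function $|y|^3$ has a Lipschitz Hessian. Hence, by \eqref{e:Rbd}, $\Psi_r$ is bounded and Lipschitz on $\BB$ with constant $C'\Theta_r$.

Divide $(0,R]$ into intervals $(r_0,r_0+\eps]$ of equal length. Fix one of them, and let $\tau'=r_0\wedge\tau_R$ and $\tau''=(r_0+\eps)\wedge\tau_R$. Solve \eqref{e:DDI} from $(0,1,0)$, using the given variation on $(\tau',\tau'']$ and the trivial one elsewhere. Put $\tau=\tau''\wedge\theta$. Up to $\tau'$ we have $\Delta=0$ and $D=1$, and $\E[I_{\tau'}+Y_{\tau'}]$ is the optimal cost $\bar J$.

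By \eqref{e:Rbd} and Lemma \ref{L:growth}, applied to $(1,\Delta)$ and to $D$, the suprema of $|\Delta|$ and $D$ over $[\tau',\tau]$ have twelfth moments bounded by $C'$. Doob's inequality and the It\^o isometries then give
$$\E\,\Upsilon^2\le C'\eps,\qquad\hbox{where }\ \Upsilon=\sup_{[\tau',\tau]}\big(|\Delta|+|D-1|\big).$$
In view of \eqref{e:12}, $D$ is uniformly integrable, so Lemma \ref{L:adm} applies. We use optimality, then Proposition \ref{P:exp} at $\tau$, and then Lemma \ref{L:Ito} together with It\^o's formula for $D|\Delta|^3$:
\begin{align*}
\bar J\le\E[D_\theta(I_\theta+\cV)]&\le\E\big[D_\tau\big(I_\tau+\phi_\tau(\Delta_\tau)+C_R|\Delta_\tau|^3\big)\big]\\
&=\bar J+\E\int_{\tau'}^\tau D_r\Psi_r(\Delta_r)\,dr .
\end{align*}
The moment bounds above justify optional stopping.

For $r<\tau$ we have $|D_r\Psi_r(\Delta_r)-\Psi_r(0)|\le C'\Theta_r\Upsilon$. On $\{\tau<\tau''\}$ we have $\Upsilon\ge\delta_0$, and so $|\Psi_r(0)|\le C'\Theta_r\Upsilon$. Therefore
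$$0\le\E\int_{\tau'}^{\tau''}\big(\Psi_r(0)+C'\Theta_r\Upsilon\big)dr.$$
Summing over the intervals and using the Cauchy--Schwarz inequality, we get
$$0\le\E\int_0^{\tau_R}\Psi_r(0)\,dr+C'\Big(R\,\eps\;\E\int_0^{\tau_R}\Theta_r^2dr\Big)^{1/2}.$$
Letting $\eps\to0$ shows that $\E\int_0^{\tau_R}\Psi_r(0)dr\ge0$. Apply this to the $R$-variation that equals the given one on the predictable set $\{\Psi_r(0)<0\}$ and is trivial elsewhere. Since $\Psi_r(0)=0$ for the trivial variation, that set is null. \qed

\subsection{The maximum principle}

Let $b^v,\sigma^v,f^v,\nu_T^v$ denote the coefficients at $(\bar Z_{r-},v)$. For $v\in U$ and $s>0$ define
\begin{align*}
H_r(v,s)={}&s\,(f^v+p_{r-}\cdot b^v)+\sqrt s\,\tr(q_r^\top\sigma^v)\\
&+\tfrac12\tr\big((\sqrt s\,\sigma^v-\sigma^{\bar u_r})^\top P_{r-}(\sqrt s\,\sigma^v-\sigma^{\bar u_r})\big).
\end{align*}
For the traps, let $H^0(t,x,v,p)=f_1(t,x,v)+p\cdot b_1(t,x,v)$ and $\bar\varphi_r(\ell)=\varphi(\bar Z_{r-},\bar w_r;\ell)$. For $a\le\bar\rho_r$, let $p_r(\cdot\,;a)$ be the solution on $[0,a]$ of the linear ordinary differential equation
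$$
-\partial_\ell p_r(\ell;a)=\nabla_xH^0\big(\bar S_{r-}+\ell,\bar\varphi_r(\ell),\bar w_r(\ell),p_r(\ell;a)\big),\qquad p_r(a;a)=\nabla_{y'}\phi^a_r(0).
$$
Our adjoint processes have the opposite sign to those of \cite{ZC1,ZC2}, so the Hamiltonians are minimized.

\begin{theorem}[Stochastic maximum principle]\label{T:main}
Suppose that Hypotheses \ref{H:1} and \ref{H:2} hold. Let $(\bar u,\bar w)$ be an optimal control, and let the adjoint processes be given by \eqref{e:BSDE}. Then the following statements hold almost everywhere.
\begin{enumerate}
\item[\rm(i)] For every $v\in U$, the integral below converges absolutely and
\begin{equation}\label{e:main}
H_r(v,1)-H_r(\bar u_r,1)+\int K_r(a)\,\big(\nu_T^v-\nu_T^{\bar u_r}\big)(da)\ge0 .
\end{equation}
\item[\rm(ii)] For almost every age $\ell\in(0,\bar\rho_r)$, the value $\bar w_r(\ell)$ minimizes over $U$ the function
$$v\mapsto\int_{(\ell,\bar\rho_r]}H^0\big(\bar S_{r-}+\ell,\bar\varphi_r(\ell),v,p_r(\ell;a)\big)\,\pi_r(da).$$
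\item[\rm(iii)] In case (B), $|K_r(a)|\le C_Ra$ for a.e.\ $a<\bar\rho_r/2$ when $r\le\tau_R$. For all $v\in U$ and all $s>0$,
\begin{equation}\label{e:mains}
H_r(v,s)-H_r(\bar u_r,1)+\int K_r(a)\,\big(s\nu_T^v-\nu_T^{\bar u_r}\big)(da)\ge0 .
\end{equation}
Moreover,
\begin{equation}\label{e:trans}
f^{\bar u_r}+p_{r-}\cdot b^{\bar u_r}+\tfrac12\tr(q_r^\top\sigma^{\bar u_r})+\int K_r(a)\,\nu_T^{\bar u_r}(da)=0 .
\end{equation}
\end{enumerate}
\end{theorem}

\pf It suffices to work on $(0,\tau_R]$. Recall that $\pi_r=\nu_T^{\bar u_r}$, and note that $K_r\in L^2(\pi_r)$. For an $R$-variation, \eqref{e:H} gives
\begin{equation}\label{e:diff}
\HH_r(0)-\bar\HH_r(0)=H_r(v_r,\hat s_r)-H_r(\bar u_r,1)+\int(\hat\lambda_r-1)K_r\,d\pi_r+\int\hat\lambda_r\,\mathcal E_r\,d\pi_r,
\end{equation}
where
$$\mathcal E_r(a)=G_r(0,a)-F(\bar Z_{r-},\bar w_r;a)+\phi^a_r(\gamma_r(0,a))-\phi_r^a(0).$$

{\it Step 1: assertion (i) in case (A).} Fix $v\in U$. Take $v_r=v$, $w=\bar w$ and $\hat\lambda=m_T(\bar Z_{r-},v,\cdot)/m_T(\bar Z_{r-},\bar u_r,\cdot)$, so that $\hat\lambda\pi_r=\nu^v_T$. By (A) this is an $R$-variation. For it $\gamma(0,a)=0$ and $\mathcal E=0$, so \eqref{e:var} is \eqref{e:main}. Thus \eqref{e:main} holds almost everywhere, simultaneously for all $v$ in a countable dense set. Its left side is continuous in $v$ by dominated convergence, since $K_r$ and $\varrho$ are square integrable. Hence it holds for all $v$.

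{\it Step 2: an approximate inequality in case (B).} Fix $s>0$ and a predictable $U$-valued process $v_r$. Let $\hat\lambda$ be predictable, lie between two positive constants, and equal $1$ for $a$ below a fixed positive number. Suppose that $\hat\lambda\pi_r=s\nu_T^{v_r}$ on $[\bar\rho_r/2,\bar\rho_r]$. Define $\hat c$ by
$$s\,\nu^{v_r}_T([\hat c(a),\bar\rho_r])=(\hat\lambda\pi_r)([a,\bar\rho_r]).$$
Both tails are continuous and strictly decreasing, and tend to infinity at zero. So $(v_r,\bar w_r,s,\hat\lambda,\hat c)$ is an $R$-variation. The plan is unchanged, and therefore \eqref{e:phia} gives
$$|\mathcal E_r(a)|+|\gamma_r(0,a)|^3\le C_R|\hat c(a)-a|.$$
Since $\hat c$ is increasing, for each $\ell$ one of the sets $\{a:a>\ell\}$ and $\{a:\hat c(a)>\ell\}$ contains the other. By Fubini's theorem,
$$
\int|\hat c(a)-a|\,\hat\lambda\,d\pi_r=\int_0^{\bar\rho_r}\big|(\hat\lambda\pi_r-s\nu_T^{v_r})((\ell,\bar\rho_r])\big|\,d\ell\le\int a\,|\hat\lambda\pi_r-s\nu_T^{v_r}|(da).
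$$
Hence \eqref{e:var} and \eqref{e:diff} yield, almost everywhere,
\begin{equation}\label{e:approx}
H_r(v_r,s)-H_r(\bar u_r,1)+\int(\hat\lambda-1)K_r\,d\pi_r+C_R\int a\,|\hat\lambda\pi_r-s\nu_T^{v_r}|(da)\ge0,
\end{equation}
with a constant $C_R$ that does not depend on $\hat\lambda$.

{\it Step 3: assertions (i) and (iii) in case (B).} Let $0<\eps<1/(2R)$. With the constant of \eqref{e:approx}, put
$$O_r=\{a\in[\eps,\bar\rho_r/2):|K_r(a)|>C_Ra\}.$$
Take $v_r=\bar u_r$, $s=1$ and $\hat\lambda=1-\frac12\operatorname{sgn}(K_r)\1_{O_r}$. Then \eqref{e:approx} says that $\int_{O_r}(C_Ra-|K_r(a)|)\pi_r(da)\ge0$. So $O_r$ is $\pi_r$-null, and hence Lebesgue null. Letting $\eps\to0$ along a sequence proves the bound on $K_r$.

On $(0,\bar\rho_r)$ the measure $\nu_T^v$ has a density that is continuous in $v$ and bounded by $Ca^{-1-\alpha_1}$. On $[\bar\rho_r/2,\bar\rho_r]$ it is bounded by $C_R\pi_r$. Therefore $\int K_r\,d\nu^v_T$ converges absolutely and is continuous in $v$.

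Now fix $v$ and $s$. Take $\hat\lambda=s\,d\nu^v_T/d\pi_r$ on $[\eps,\bar\rho_r]$ and $\hat\lambda=1$ on $(0,\eps)$. The last term in \eqref{e:approx} is $O(\eps^{1-\alpha_1})$, and letting $\eps\to0$ gives \eqref{e:mains}. By separability and continuity, \eqref{e:mains} holds for all $(v,s)$ outside a single null set. The case $s=1$ is (i). For $v=\bar u_r$, the left side of \eqref{e:mains} is a smooth nonnegative function of $s$ that vanishes at $s=1$. Its derivative at $s=1$ is therefore zero, and this is \eqref{e:trans}.

{\it Step 4: assertion (ii).} Fix $v\in U$ and rational numbers $\ell_0>0$ and $\eps\in(0,1)$. Modify the trivial variation only in its plan, by putting $w_r=v$ on $O=(\ell_0,\ell_0+\eps]$ and $w_r=\bar w_r$ elsewhere. Let $\varphi$ be the resulting motion in a trap entered at $\bar Z_{r-}$. Then $\varphi=\bar\varphi_r$ up to age $\ell_0$, and $|\varphi-\bar\varphi_r|\le C_R\eps$ afterwards.

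Let $\mathcal D(\ell;a)$ be the value of $H^0(\bar S_{r-}+\ell,\bar\varphi_r(\ell),\cdot\,,p_r(\ell;a))$ at $v$ minus its value at $\bar w_r(\ell)$. By \eqref{e:phia}, $|p_r(\ell;a)|\le C_R$. The equation for $p_r(\cdot\,;a)$ and Taylor's formula give
$$
\frac{d}{d\ell}\big(p_r(\ell;a)\cdot(\varphi-\bar\varphi_r)\big)+f_1(\cdot,\varphi,w_r)-f_1(\cdot,\bar\varphi_r,\bar w_r)=\1_O(\ell)\,\mathcal D(\ell;a)+\mathrm{err},
$$
where $|\mathrm{err}|\le C_R(\eps\1_O(\ell)+\eps^2)$. Integrating over $(0,a)$ and using \eqref{e:phia} again, we find
$$\Big|\mathcal E_r(a)-\int_{O\cap(0,a)}\mathcal D(\ell;a)\,d\ell\Big|+|\gamma_r(0,a)|^3\le C_R\,\eps^2\1_{\{a>\ell_0\}}.$$
Since $\pi_r((\ell_0,\bar\rho_r])\le C/\ell_0$, \eqref{e:var} and \eqref{e:diff} give
$$\int_{O\cap(0,\bar\rho_r)}\int_{(\ell,\bar\rho_r]}\mathcal D(\ell;a)\,\pi_r(da)\,d\ell\ge-C_R\,\eps^2/\ell_0 .$$
Outside a single null set, this holds for all rational $\ell_0,\eps$ and all $v$ in a countable dense set. Lebesgue's differentiation theorem and continuity in $v$ now prove (ii). \qed

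\begin{remark}\rm
(i) {\it The exogenous clock.} Let $m\equiv1$ in (A), and let $(\cG_r)$ be generated by $B$ and an independent subordinator. A control that is progressively measurable for the filtration of $B_L$ agrees, $\PP\times d(t+L_t)$-a.e., with a non-anticipating functional of the path of $B_L$. Evaluating this functional on the path frozen at time $S_{r-}$ gives a predictable pair $(u_r,w_r)$. Conversely, every predictable pair defines such a control. All competitors in our proof then live on the same filtered space, with $D\equiv1$ and no time change. So optimality in the class $\mathcal U'_0[0,T]$ of \cite{ZC1} suffices.

The integral in \eqref{e:main} now vanishes, and assertions (i) and (ii) become the two conditions of \cite[Theorem 5.1]{ZC2}, which corrects and extends \cite[Theorem 5.12]{ZC1}. They are written here in operational time, with adjoint processes constructed directly in the filtration $(\cG_r)$. Those papers also allow a deterministic initial sleeping period. Theorem \ref{T:main} applies after that period. During it, Pontryagin's condition follows from Proposition \ref{P:exp} with $\tau=0$ and the computation in Step 4.

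(ii) {\it The adjoint equations.} State dependence of $\nu$ changes the adjoint equations even if $\nu$ is not controlled. For example, in case (A) with $b_1=f_1=0$, the generators of $p$ and $P$ in \eqref{e:BSDE} are those of \cite{Peng} plus, respectively,
$$\int K\,\nabla\lambda\,d\pi_r\qquad\hbox{and}\qquad\int\big(K\,\nabla^2\lambda+\nabla\lambda\otimes\nabla\chi+\nabla\chi\otimes\nabla\lambda\big)d\pi_r,$$
with all derivatives taken at $y=0$. In case (B), $p$ and $P$ have additional components that are dual to physical time.
\end{remark}

\section{Application to the control of the anomalous exponent}\label{S:6}

Let $n=d=1$ and $U=[\alpha_0,\alpha_1]$ with $0<\alpha_0<\alpha_1<1$. Let $\kappa=0$ and $\nu(u;[a,\infty))=a^{-u}/\Gamma(1-u)$, where $\Gamma$ now denotes the gamma function. Take $dx(t)=dB_{L_t}$, $x_0=0$ and $J=\E\,x(T)^2$. The controller thus chooses the order of the sub-diffusion so as to minimize the mean square displacement. Hypotheses \ref{H:1} and \ref{H:2}(B) hold. The coefficients do not depend on the control, so only the nonlocal term remains in \eqref{e:main}.

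\begin{prop}
The constant order $\bar u\equiv\alpha$ is optimal if and only if $\alpha=\alpha_1$ and $T\le e^{-\gamma_E}$, where $\gamma_E$ is Euler's constant.
\end{prop}

\pf For the constant order $\alpha$ we have $\E L_t=W(t):=t^\alpha/\Gamma(1+\alpha)$. Hence $Y_r=\bar X_r^2+W(T-\bar S_r)$, and \eqref{e:jump} gives $K_r(a)=W(\bar\rho_r-a)-W(\bar\rho_r)$. By the beta integral,
\begin{equation}\label{e:beta}
\int\big(W(\rho)-W(\rho-a)\big)\nu^v_T(da)=\int_0^\rho\frac{W'(\rho-\ell)\,\ell^{-v}}{\Gamma(1-v)}\,d\ell=\frac{\rho^{\alpha-v}}{\Gamma(1+\alpha-v)} .
\end{equation}
The stable subordinator has a positive potential density. So, if $\bar u\equiv\alpha$ is optimal, \eqref{e:main} gives
\begin{equation}\label{e:ex}
\rho^{\alpha-v}\le\Gamma(1+\alpha-v)\qquad\hbox{for all }\rho\in(0,T]\hbox{ and }v\in U .
\end{equation}
Letting $\rho\to0$ excludes $v>\alpha$, so $\alpha=\alpha_1$. For this $\alpha$, \eqref{e:ex} says that $T\le\Gamma(1+\eps)^{1/\eps}$ for $0<\eps\le\alpha_1-\alpha_0$. Since $\log\Gamma$ is convex, the infimum of the right side is $e^{\Gamma'(1)}=e^{-\gamma_E}$.

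Conversely, let $\alpha=\alpha_1$ and $T\le e^{-\gamma_E}$, so that \eqref{e:ex} holds. Under any admissible control $S$ moves only by jumps, so the jumps of $-W(T-S_r)$ add up to $W(T)$. By the compensation formula, \eqref{e:beta} and \eqref{e:ex},
$$W(T)=\E\int_0^\zeta\frac{(T-S_r)^{\alpha-u_r}}{\Gamma(1+\alpha-u_r)}\,dr\le\E\,\zeta=\E X_\zeta^2=J,$$
with equality for $u\equiv\alpha$. \qed

\small
\begin{thebibliography}{99}

\bibitem{CeZ} R. Cesari and H. Zheng. Stochastic maximum principle for optimal liquidation with control-dependent terminal time. arXiv:2107.08489.

\bibitem{CYC} J. Chen, J. Ye and F. Chen. Stochastic maximum principle for time-changed forward-backward stochastic control problem with L\'evy noise. arXiv:2603.25486.

\bibitem{Davis} M. H. A. Davis. {\it Markov Models and Optimization}. Chapman \& Hall, 1993.

\bibitem{DM} A. Ya. Dubovitskii and A. A. Milyutin. Extremum problems in the presence of restrictions. {\it USSR Comput. Math. Math. Phys. \bf 5} (1965), 1--80.

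\bibitem{EH} N. El Karoui and S.-J. Huang. A general result of existence and uniqueness of backward stochastic differential equations. In {\it Backward Stochastic Differential Equations}, Pitman Res. Notes Math. Ser. {\bf 364}, Longman, 1997, 27--36.

\bibitem{FF} S. Fedotov and S. Falconer. Subdiffusive master equation with space-dependent anomalous exponent and structural instability. {\it Phys. Rev. E \bf 85} (2012), 031132.

\bibitem{JS} J. Jacod and A. N. Shiryaev. {\it Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.

\bibitem{La} J. Lamperti. Semi-stable Markov processes. I. {\it Z. Wahrsch. Verw. Gebiete \bf 22} (1972), 205--225.

\bibitem{MMT} X. Ma, Q. Meng and S. Tang. New general maximum principles for optimal control of stochastic differential equations with random jumps --- a random field approach. arXiv:2612.33013.

\bibitem{NN} E. Nane and Y. Ni. A time-changed stochastic control problem and its maximum principle. {\it Probab. Math. Statist. \bf 41} (2021), 193--215.

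\bibitem{Peng} S. Peng. A general stochastic maximum principle for optimal control problems. {\it SIAM J. Control Optim. \bf 28} (1990), 966--979.

\bibitem{ST} M. Savov and B. Toaldo. Semi-Markov processes, integro-differential equations and anomalous diffusion-aggregation. {\it Ann. Inst. Henri Poincar\'e Probab. Stat. \bf 56} (2020), 2640--2671.

\bibitem{St} P. Straka. Variable order fractional Fokker--Planck equations derived from continuous time random walks. {\it Physica A \bf 503} (2018), 451--463.

\bibitem{XY} J. Xiong and Y. Yang. A stochastic maximum principle for partially observed jump-diffusion systems with state-dependent counting-process observations. arXiv:2606.10844.

\bibitem{ZC1} S. Zhang and Z.-Q. Chen. Stochastic maximum principle for sub-diffusions and its applications. {\it SIAM J. Control Optim. \bf 62} (2024). arXiv:2305.03676 (numbering as in the arXiv version).

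\bibitem{ZC2} S. Zhang and Z.-Q. Chen. Stochastic maximum principle for multi-dimensional sub-diffusions with general subordinators. arXiv:2612.45299.

\bibitem{ZC3} S. Zhang and Z.-Q. Chen. Dynamic programming principle and viscosity solutions of Hamilton--Jacobi--Bellman equations for sub-diffusions. arXiv:2612.47124.

\end{thebibliography}
\end{document}
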